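\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cN}{{\cal N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tb}{\bar\theta}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks
\begin{document}

\centerline{\bf The Calogero Model and the $\cN=4$ Super-Virasoro Symmetry}
\vspace{.5cm}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{1cm}
\centerline{ABSTRACT}
\vspace{.3cm}

We realize the large $\cN=4$ super-Virasoro algebra in terms of the oscillators of the $N$-body Calogero model, for every $N$ and every value of the coupling. Each particle carries one fermionic oscillator and one $su(2)$ doublet, and $L_0$ is the Hamiltonian of the corresponding spin Calogero model. This extends the $\cN=2$ result of Bergshoeff and Vasiliev. We prove that, at non-zero coupling, $\cN=4$ is the maximum for local supercurrents of first order in the Dunkl derivatives with one-body leading terms. The same method shows that the Virasoro algebra of the model has no local extension to $W_{1+\infty}$ with the standard leading terms.

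\section{Introduction}

Infinite-dimensional conformal algebras occur in a number of integrable many-body systems. For the $N$-body Calogero model \cite{Ca} they arise from its solution by creation and annihilation operators \cite{Po,BHV}. These operators are built from Dunkl derivatives \cite{Du}. Together with the permutations they generate the extended Heisenberg algebra $SH_N(\nu)$, also known as the rational Cherednik algebra of type $A$ \cite{EG}.

Bergshoeff and Vasiliev \cite{BV} found a family of centreless Virasoro algebras in $SH_N(\nu)$ whose generator $L_0$ is the Calogero Hamiltonian (see also \cite{IL}). Using the super-Calogero model \cite{FM,BHKV}, they extended it to an $\cN=2$ super-Virasoro algebra. Throughout, $\cN$ counts supersymmetries and $N$ counts particles. They also asked whether $W_{1+\infty}$ can be embedded, and expected that it cannot.

Later work went in two main directions. Calogero models with $\cN=4$ \cite{Wy,GLP,FIL} and with arbitrary even $\cN$ \cite{KLS,KS} were constructed. Their superconformal algebras are finite-dimensional, and extend the ``vertical'' $sl(2)$ of \cite{BV} rather than the Virasoro algebra. On the other side, the algebra of all one-particle operators was studied, without spin \cite{IL,NS} and with spin or superspin \cite{GRZ,GJU}. This leads to enlargements or nonlinear deformations of $W_{1+\infty}$ and of its matrix versions. To our knowledge, $\cN=2$ has remained the largest super-Virasoro algebra realized with the oscillators of the interacting model. For a single particle much more is known. In particular, Poletaeva \cite{Pol} realized the large $\cN=4$ algebra \cite{Sch,STV} by $4\times4$ matrix differential operators, and the exceptional $\cN=6$ algebra $CK_6$ \cite{CK} by $8\times 8$ ones.

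In this paper we ask how much of this one-particle symmetry survives the interaction. In section 2 we show that all sixteen currents of the large $\cN=4$ algebra do. The $\cN=3$ and small $\cN=4$ algebras follow as subalgebras. In section 3 we prove that five local supercurrents of the same type cannot exist, for any finite-dimensional space of internal states. We also answer the $W_{1+\infty}$ question for local embeddings. Two appendices contain the calculations.

\section{The $SH_N(\nu)$ realization of the $\cN=4$ Algebra}

We use the holomorphic realization $a_i^\dagger=z_i$, $a_i=D_i$ of $SH_N(\nu)$, where
\begin{equation}
D_i=\partial_i+\nu\sum_{j\ne i}\frac{1}{z_{ij}}(1-K_{ij})\,,\qquad z_{ij}=z_i-z_j\,,\qquad [D_i,D_j]=0\,,
\end{equation}
and $K_{ij}$ exchanges $z_i$ and $z_j$. This realization is faithful \cite{EG}, so identities proved in it hold in the abstract algebra. As in \cite{BV}, the $z_i^{-1}$ are adjoined when all modes are wanted. There is no summation convention.

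For a Laurent polynomial $f(z)$ we denote the divided differences by
\begin{equation}
f_i=f(z_i)\,,\quad f_{ij}=\frac{f_i-f_j}{z_{ij}}\,,\quad f_{ijk}=\frac{f_{ij}-f_{kj}}{z_{ik}}\,,\quad f_{ijkl}=\frac{f_{ijk}-f_{ljk}}{z_{il}}\,,
\end{equation}
and $f_{iij}=\partial_if_{ij}$. They are symmetric in their indices and are again Laurent polynomials, without poles at $z_i=z_j$. We write
\begin{equation}
C_{ijk}=(K_{ik}+K_{jk})K_{ij}\,,\qquad C_{ijkl}=(K_{il}+K_{jl}+K_{kl})C_{ijk}
\end{equation}
for the sums of all 3-cycles and all 4-cycles on the indicated coordinates.

Each particle is given a fermionic oscillator and a doublet index, neither of which is acted on by $K_{ij}$. The oscillators obey $\{\theta_i,\tb_j\}=\delta_{ij}$, and we put $n_i=\theta_i\tb_i$, $\bar n_i=1-n_i$. A $2\times2$ matrix $A$ acting on the $i$-th doublet is written $A_i$. The exchange of two doublets is $S_{ij}$, and $E_{ij}=1-S_{ij}$. The exchange of all degrees of freedom of two particles is
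\begin{equation}
K^{\rm tot}_{ij}=K_{ij}S_{ij}(1-\kappa_{ij})\,,\qquad \kappa_{ij}=(\theta_i-\theta_j)(\tb_i-\tb_j)\,.
\end{equation}

The four supersymmetries are labelled by $2\times2$ matrices. With $\bar A=\tr A-A$, a scalar product is defined by
\begin{equation}
\bar AB+\bar BA=A\bar B+B\bar A=2(A,B)\,.
\end{equation}
The quaternion units $e_a=-i\sigma_a$ $(a=1,2,3)$, $e_4=1$ form an orthonormal basis. An element of $sl(2)\oplus sl(2)$ is a pair $h=(X,Y)$ of traceless matrices, and it acts by $h\cdot A=YA-AX$. To two matrices we associate the pair $h_{AB}=(X_{AB},Y_{AB})$ with
\begin{equation}
X_{AB}=\tfrac12(\bar AB-\bar BA)\,,\qquad Y_{AB}=\tfrac12(B\bar A-A\bar B)\,.
\end{equation}

Our Ansatz for the sixteen currents is
\begin{align}
U(f)&=\sum_i f_i\,,\qquad\qquad \Psi_A(f)=\sum_i f_i\,\theta_iA_i\,,\label{U}\\
J_h(f)&=\sum_i f_i(\bar n_iX_i+n_iY_i)+\nu\sum_{i<j}f_{ij}\,\theta_i\theta_j(E_{ij}X_i+Y_iE_{ij})K_{ij}\,,\label{J}\\
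G_A(f)&=\sum_i f_i(\theta_iA_iD_i+\tb_i\bar A_i)+\nu\sum_{i\ne j}f_{ij}\,\theta_i(n_jS_{ij}A_i+\bar n_jA_iE_{ij})K_{ij}\nonumber\\
&\quad+\nu^2\sum_{i<j<k}f_{ijk}\,\theta_i\theta_j\theta_k(A_i+A_j+A_k-\tr A)\,T_{ijk}C_{ijk}\,,\label{G}\\
L(f)&=\sum_i\big(f_iD_i+\tfrac12f'_i\,n_i\big)+\nu\sum_{i<j}f_{ij}(K_{ij}-K^{\rm tot}_{ij})+\Lambda(f)\,.\label{L}
\end{align}
Here $T_{ijk}=[S_{ij},S_{ik}]=\frac i2\,\vec\sigma_i\cdot(\vec\sigma_j\times\vec\sigma_k)$ is totally antisymmetric. The last term of (\ref{L}) is nilpotent and vanishes when $f''=0$. It reads
\begin{align}
2\Lambda(f)&=\nu\sum_{i<j}(f_{iij}-f_{ijj})\,\theta_i\theta_jE_{ij}K_{ij}\nonumber\\
&\quad+\nu^2\sum_{i<j}\sum_{k\ne i,j}f_{ijk}\,\theta_i\theta_j\Big(E_{ij}(K_{ik}-K_{jk})K_{ij}\nonumber\\
&\hspace{4.5cm}+\big(T_{ijk}+(2n_k-1)(S_{ik}-S_{jk})\big)C_{ijk}\Big)\nonumber\\
&\quad+\nu^3\sum_{i<j<k}\ \sum_{l\ne i,j,k}f_{ijkl}\,\theta_i\theta_j\theta_k\theta_l\,T_{ijk}C_{ijkl}\,.\label{Lam}
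\end{align}
All these operators commute with the $K^{\rm tot}_{ij}$. For polynomial $f$ they are polynomials in $a_i$, $a_i^\dagger$ and $K_{ij}$ with matrix coefficients. The absence of poles at $z_i=z_j$ is the essential requirement. If such poles were allowed, one could express $\partial_i$ through $D_i$ and use the generators of free particles.

\medskip\noindent{\bf Theorem 1.} {\it For all $N$ and $\nu$, the operators (\ref{U})--(\ref{L}) form a faithful realization of the large $\cN=4$ algebra}
\begin{equation}\label{alg}
\begin{aligned}
\{G_A(f),G_B(g)\}&=2(A,B)L(fg)+J_{(0,Y_{AB})}(f'g-fg')\,,\\
[J_h(f),G_A(g)]&=G_{h\cdot A}(fg)-\Psi_{AX}(f'g)\,,\\
\{G_A(f),\Psi_B(g)\}&=(A,B)U(fg)+J_{h_{AB}}(fg)\,,\\
[G_A(f),U(g)]&=\Psi_A(fg')\,,\\
[J_h(f),J_{\tilde h}(g)]&=J_{[h,\tilde h]}(fg)\,,\qquad [J_h(f),\Psi_A(g)]=\Psi_{h\cdot A}(fg)\,,\\
[L(f),\Phi(g)]&=\Phi\big(fg'+(1-\Delta)f'g\big)\,.
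\end{aligned}
\end{equation}
{\it Here $\Delta=2,\frac32,1,1,\frac12$ for $\Phi=L,G,J,U,\Psi$, and all other brackets vanish.}
\medskip

The Virasoro central charge and the levels are zero, while the central element $U(1)$ equals $N$.

For one particle we mark the generators with a hat:
\begin{equation}\label{one}
\begin{gathered}
\hat U=f\,,\qquad \hat\Psi_A=f\theta A\,,\qquad \hat J_h=f(\bar nX+nY)\,,\\
\hat G_A=f(\theta A\partial+\tb\bar A)\,,\qquad \hat L=f\partial+\tfrac12f'n\,.
\end{gathered}
\end{equation}
In this case (\ref{alg}) follows by multiplying out, using $n\theta=\theta\bar n=\theta$ and $\theta n=\bar n\theta=0$. Up to conjugation by a $z$-dependent matrix, (\ref{one}) is the realization of the algebra $\hat K'(4)$ given in \cite{Pol}.

For general $N$ the proof rests on the supercharges
\begin{equation}\label{Q}
Q_A=G_A(1)=\sum_i(\theta_iA_iD_i+\tb_i\bar A_i)\,,\qquad \{Q_A,Q_B\}=2(A,B)\sum_iD_i\,.
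\end{equation}
Their algebra is the same as in the free case because the $D_i$ commute. We also need five identities:
\begin{align}
[Q_A,U(f)]&=\Psi_A(f')\,,\label{I1}\\
\{Q_A,\Psi_B(f)\}&=(A,B)U(f)+J_{h_{AB}}(f)\,,\label{I2}\\
[J_{(0,Y)}(f),Q_A]&=G_{YA}(f)\,,\label{I3}\\
\{G_1(f),Q_1\}&=2L(f)\,,\label{I4}\\
e^{\nu\Xi}\,\Phi(f)\big|_{\nu=0}\,e^{-\nu\Xi}&=\Phi(f)\qquad{\rm for}\quad\Phi=U,\Psi,J\,.\label{I5}
\end{align}
In (\ref{I4}) the label $1$ is the unit matrix, and in (\ref{I5}) $\Xi$ is the nilpotent operator
\begin{equation}
\Xi=-\sum_{i<j}\frac{\theta_i\theta_j}{z_{ij}}\,E_{ij}K_{ij}\,.
\end{equation}
The identities (\ref{I1}), (\ref{I2}), (\ref{I5}) are proved in appendix A, and (\ref{I3}), (\ref{I4}) in appendix B. No further commutator has to be computed. The reason is the familiar fact that a superfield is determined by its lowest component, which we use as follows.

We first take polynomial parameters. Let $\g$ be the superalgebra spanned by (\ref{one}), and let $\varphi$ be the linear map on $\g$ that removes the hats. We must show that $\varphi$ is a homomorphism. Denote by $s_a$ the graded bracket with $Q_{e_a}$ and by $t$ the commutator with $\sum_iD_i$, both for one particle and for $N$ particles. In either case
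\begin{equation}\label{st}
\{s_a,s_b\}=2\delta_{ab}\,t\,,\qquad [t,s_a]=0\,,\qquad t\,U(f)=U(f')\,.
\end{equation}
For one particle and distinct $a,b,c,d$, the relations (\ref{alg}) give
\begin{equation}\label{tri}
\begin{aligned}
s_a\hat U(f)&=\hat\Psi_{e_a}(f')\,,& s_as_b\hat U(f)&=\hat J_{h_{e_ae_b}}(f')\,,\\
s_as_bs_c\hat U(f)&=\pm2\hat G_{e_d}(f')+\dots\,,\quad& s_1s_2s_3s_4\hat U(f)&=\pm4\hat L(f')+\dots\,.
\end{aligned}
\end{equation}
The dots stand for currents $\hat U,\hat\Psi,\hat J$, and we used $h_{e_be_c}\cdot e_a=2e_c\bar e_be_a=\pm2e_d$. The six pairs $h_{e_ae_b}$ with $a<b$ are, up to sign, $(e_c,\pm e_c)$ with $c=1,2,3$. They form a basis of $sl(2)\oplus sl(2)$.

For $I=\{a_1<\dots<a_k\}$ put $s_I=s_{a_1}\cdots s_{a_k}$. By (\ref{tri}) the elements $s_I\hat U(f)$ span $\g$, and the only linear relations among them are $s_I\hat U(1)=0$ for $I\neq\emptyset$. These relations also hold for $N$ particles. Hence
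\begin{equation}
\tilde\varphi\big(s_I\hat U(f)\big)=s_IU(f)
\end{equation}
defines a linear map on $\g$. It commutes with the $s_a$, since $s_as_I$ is brought back to ordered form by the same rules (\ref{st}) on both sides. The identities (\ref{I1})--(\ref{I4}) now show, one after another, that $\tilde\varphi$ sends $\hat\Psi,\hat J,\hat G,\hat L$ to $\Psi,J,G,L$. Thus $\tilde\varphi=\varphi$, and $\varphi$ commutes with the $s_a$.

The defect $\omega(x,y)=[\varphi x,\varphi y\}-\varphi[x,y\}$ therefore obeys
\begin{equation}\label{leib}
s_a\,\omega(x,y)=\omega(s_ax,y)+(-1)^{|x|}\omega(x,s_ay)\,.
\end{equation}
Let $\g_k$ be the span of the $s_I\hat U(f)$ with $|I|\le k$. Then $\g_{k+1}=\g_k+\sum_as_a\g_k$, and $\g_k=\g$ for $k\ge4$. Let $(k,l)$ denote the statement that $\omega(\g_k,\g_l)=0$. The space $\g_2$ is the subalgebra spanned by $\hat U,\hat\Psi,\hat J$. By (\ref{I5}), the restriction of $\varphi$ to $\g_2$ is conjugate to the free $N$-particle realization, so $(2,2)$ is true.

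We prove all $(k,l)$ by induction on $m=k+l$. By (\ref{leib}), if $(k,l)$ is true then $(k+1,l)$ and $(k,l+1)$ are equivalent. The induction hypothesis thus makes all statements with $k+l=m$ equivalent, and it is enough to prove one of them. For $m\le4$ we choose one with $k,l\le2$, which follows from $(2,2)$. For $m\ge5$ we choose $(0,m)$, which is the same as $(0,m-1)$. Hence $\omega=0$.

To pass to Laurent polynomials, write the difference of the two sides of a relation in (\ref{alg}) as a finite sum $\sum f^{(k)}(z_i)\,g^{(l)}(z_j)R^{kl}_{ij}$. The operators $R^{kl}_{ij}$ have rational coefficients and do not depend on $f,g$. Finitely many derivatives of a polynomial at distinct points can be prescribed freely. So all $R^{kl}_{ij}$ vanish, and the relation holds for all $f,g$.

Finally, suppose that $\varphi x=0$. The terms of first order in the $D_i$ show that $x$ has no $\hat L$ or $\hat G$ component. By (\ref{I5}) the free $N$-particle operator $\sum_ix_i$ then vanishes, so $x=0$. Theorem 1 is proved.

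Three remarks are in order.

\medskip
{\bf (1)} The conformal weight is a free parameter. The currents
\begin{equation}
L^\mu(f)=L(f)+\mu\,U(f')\,,\qquad G^\mu_A(f)=G_A(f)+2\mu\,\Psi_A(f')
\end{equation}
are again a Virasoro current and four primary supercurrents, and (\ref{alg}) gives
\begin{equation}
\{G_A^\mu(f),G_B^\mu(g)\}=2(A,B)L^\mu(fg)+J_{(-2\mu X_{AB},\,(1-2\mu)Y_{AB})}(f'g-fg')\,.
\end{equation}
For $\mu=0$ the currents $L$, $G_A$, $J_{(0,Y)}$ form the small $\cN=4$ algebra. For $\mu=\frac14$ the currents $L^\mu$, $G_A^\mu$ with $\tr A=0$, $J_{(X,X)}$ and $\Psi_1$ form the $\cN=3$ algebra.

\medskip
{\bf (2)} In terms of the universal Calogero Hamiltonian $H=\frac12\sum_i\{a_i,a_i^\dagger\}$ we have
\begin{equation}
L_0=L^\mu(z)=H+\tfrac12\sum_in_i-\nu\sum_{i<j}K^{\rm tot}_{ij}+(\mu-\tfrac12)N\,.
\end{equation}
The third term commutes with all currents and is constant on totally symmetric wave functions. As in \cite{BV}, it can be absorbed into $\mu$. On these wave functions, in the real Calogero coordinates $x_i$, $H$ is similar to the spin Calogero Hamiltonian \cite{MP,BHKV}. Its pair potential is $\nu(\nu-P_{ij})/(x_i-x_j)^2$, where $P_{ij}$ is the graded exchange of $su(2|2)$ spins. The currents with polynomial parameters map eigenstates of $L_0$ to eigenstates, with $\Phi(z^m)$ shifting the energy by $m+1-\Delta$. Like its Virasoro subalgebra, this spectrum-generating algebra is not closed under hermitian conjugation.

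\medskip
{\bf (3)} The currents $L$, $J_{(0,\sigma_3)}$ and $G_A$ with $A$ diagonal form an $\cN=2$ algebra. It preserves the states with all doublets up, on which $S_{ij}=1$ and $E_{ij}=T_{ijk}=\Lambda=0$. This gives an $\cN=2$ realization with the degrees of freedom used in \cite{BV}, written with ordinary instead of super-Dunkl derivatives. On the $\theta$-independent states of this sector $L(f)=\sum_if_iD_i$, which is the bosonic generator of \cite{BV} with $\alpha=1$, $\lambda=\frac12$.

\section{Limits on Further Extensions}

We now allow each particle an arbitrary finite-dimensional superspace $V\neq0$ of internal states. We also allow a finite-dimensional superspace $Z\ne0$ of degrees of freedom not attached to any one particle, such as the off-diagonal fermions of a matrix model. An {\it operator} is an element of $SH_N(\nu)$, with the $z_i^{-1}$ adjoined, with coefficients in ${\rm End}(V^{\otimes N}\otimes Z)$. Its {\it order} is its degree in the $D_i$.

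A {\it current} assigns to each polynomial $f$ an operator which in the holomorphic realization is a finite sum
\begin{equation}\label{cur}
\Phi(f)=\sum_{i,k}f^{(k)}(z_i)\,\Phi_{i,k}\,.
\end{equation}
The $\Phi_{i,k}$ do not depend on $f$, and individually they may have poles at $z_i=z_j$. Two currents have a {\it local bracket} if $[\Phi(f),\tilde\Phi(g)\}$ is a finite sum $\sum_{k,l}O_{kl}(f^{(k)}g^{(l)})$, where the $O_{kl}$ are currents. The operators of section 2 and the bosonic Virasoro generators of \cite{BV} are currents with local brackets.

\medskip\noindent{\bf Theorem 2.} {\it Let $N\ge2$ and $\nu\ne0$. Let $G^1,\dots,G^{\cN}$ be odd currents with local brackets such that
\begin{equation}\label{hyp}
G^a(f)=\sum_if_i\,\psi^a_iD_i+\dots\,,\qquad \{G^a(1),G^b(1)\}=2\delta^{ab}\sum_iD_i+\dots\,,
\end{equation}
where the $\psi^a$ are constant odd matrices on $V$ and the dots are arbitrary operators of order zero. Then $\cN\le4$.}

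\medskip\noindent{\bf Theorem 3.} {\it Let $N\ge2$ and $\nu\neq0$. Let $L(f)$ be a current which obeys the Virasoro algebra and equals $\sum_if_iD_i$ up to terms of order zero. Then for $r\ge2$ there is no current $W(f)$ which equals $\sum_if_iD_i^r$ up to terms of lower order and transforms as
\begin{equation}\label{LW}
[L(f),W(g)]=W(fg')+\sum_{k\ge1}O_k(f^{(k)}g)\,,
\end{equation}
with finitely many currents $O_k$.}
\medskip

For $\nu=0$ or $N=1$, contact vector fields satisfy (\ref{hyp}) for every $\cN$. The bound is therefore an effect of the interaction, and by Theorem 1 it is attained. It excludes realizations of the form (\ref{hyp}) for the $so(\cN)$-extended algebras with $\cN\ge5$ and for $CK_6$.

Equation (\ref{LW}) is the transformation law of the generators $f\partial^r$ of $W_{1+\infty}$. Theorem 3 thus confirms the expectation of \cite{BV} for local embeddings, whatever lower-order corrections are added. Some condition of this kind is needed: $z_1\cdots z_N$, its inverse and $H/N$ generate an abstract copy of the algebra of differential operators on the circle.

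Both proofs begin by trading the permutations for matrices, a standard device (see e.g.~\cite{Ch}). The automorphism $\partial_i\to\partial_i-\nu\sum_{j\ne i}z_{ij}^{-1}$ brings the Dunkl derivative to the form
\begin{equation}\label{Dp}
D_i=\partial_i-\nu\sum_{j\ne i}z_{ij}^{-1}K_{ij}\,,\qquad K_{ij}=P_{ij}K^{\rm tot}_{ij}\,,
\end{equation}
where $P_{ij}$ is the graded exchange on $V^{\otimes N}$. We expand any operator in total permutations $w$ as $F=\sum_wF_w\,w$, with matrix differential operators $F_w$. We then replace $F$ by the $N!\times N!$ block matrix with entries
\begin{equation}\label{unf}
F_{u,v}=u^{-1}F_{uv^{-1}}\,u\,.
\end{equation}
This map respects products and preserves the form (\ref{cur}). It sends a permutation-invariant differential operator to itself times the unit matrix. It sends an invariant sum $\sum_{i<j}r_{ij}K^{\rm tot}_{ij}$ to $\sum_{i<j}r_{ij}\Omega_{ij}$, where $\Omega_{ij}$ is the constant matrix of right multiplication by $(ij)$ on the block label. We call a matrix function {\it regular} if it has no pole along $z_1=z_2$. Operators of order zero become regular matrix functions.

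From now on all operators are taken in the form (\ref{unf}). Let $\Phi_i$ be the coefficient of the undifferentiated $f(z_i)$ in $\Phi(f)$, so that $\Phi(1)=\sum_i\Phi_i$. It is well defined because derivatives of $f$ at distinct points are independent. Comparing the coefficients of $f(z_i)g(z_j)$ in a local bracket gives
\begin{equation}\label{loc}
[\Phi_i,\tilde\Phi_j\}=0\qquad(i\ne j)\,.
\end{equation}

We turn to the proof of Theorem 2, and assume $\cN\ge5$. We have $G^a_i=\psi_i^a\partial_i+\chi^a_i(z)$, where the matrix function $\chi_i^a$ may involve all particles. The first-order part of (\ref{loc}) shows that $\psi^b_j$ anticommutes with $\chi_i^a$, and so with $G^a_i$, for $i\ne j$. The second-order part of the anticommutator in (\ref{hyp}) gives $\{\psi^a,\psi^b\}=0$. Consequently
\begin{equation}\label{M}
M_i^{ab}\equiv\{G^a(1),\psi_i^b\}=\{G^a_i,\psi_i^b\}=\{\chi_i^a,\psi_i^b\}\,,
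\end{equation}
and the first-order part of the anticommutator in (\ref{hyp}) reads
\begin{equation}\label{Msym}
M^{ab}_i+M^{ba}_i=2\delta^{ab}\,.
\end{equation}
Both $G_1^a$ and $\psi_1^b$ anticommute with both $G_2^c$ and $\psi_2^d$. Therefore
\begin{equation}\label{MM}
[M_1^{ab},\psi^c_2]=0\,,\qquad [M_1^{ab},M_2^{cd}]=0\,.
\end{equation}

The poles of these matrices are fixed by (\ref{hyp}) and (\ref{Dp}). Put $\eta^a=\psi^a_1-\psi^a_2$, $P=P_{12}$ and $\Omega=\Omega_{12}$. The only singular term of $G^a(1)$ along $z_1=z_2$ is $-\nu\eta^aP\Omega/z_{12}$. The first expression in (\ref{M}) then gives
\begin{equation}\label{pole}
M_1^{ab}=\frac{\nu}{z_{12}}R^{ab}+{\rm regular}\,,\qquad M_2^{ab}=-\frac{\nu}{z_{12}}R^{ab}+{\rm regular}\,,\qquad R^{ab}=\eta^a\eta^bP\Omega\,.
\end{equation}
We show that the residues of the two equations (\ref{MM}) cannot both vanish.

The residue of the first equation gives $\eta^a\eta^b\eta^c=0$. Take the part which is odd in the first tensor factor. For any $\alpha,\beta,\gamma$ in the linear span of the $\psi^a$ it says
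\begin{equation}\label{cub}
\alpha\beta\gamma\otimes1+\alpha\otimes\beta\gamma+\beta\otimes\gamma\alpha+\gamma\otimes\alpha\beta=0\,.
\end{equation}
The products $\beta\gamma$, $\gamma\alpha$, $\alpha\beta$ are nilpotent, so the ordinary trace over the second factor gives $\alpha\beta\gamma=0$. If $\alpha,\beta,\gamma$ are linearly independent, (\ref{cub}) then forces $\alpha\beta=0$. By (\ref{M}) and (\ref{Msym}), $\sum_au_a\psi^a=0$ implies $\sum_au_a^2=0$. The vectors $u$ with this property thus form an isotropic subspace, and the span of the $\psi^a$ has dimension at least $\cN/2>2$. Any two independent elements therefore belong to an independent triple. Since also $\alpha^2=0$, we find
\begin{equation}\label{pp}
\psi^a\psi^b=0\qquad\mbox{for all }a,b\,.
\end{equation}

Because $\{\chi_i^a,\psi_i^a\}=1$, the kernel of $\psi^a$ equals its image. By (\ref{pp}) this subspace $V'\subset V$ is the same for all $a$. Each $\psi^a$ induces an isomorphism from $V''=V/V'$ to $V'$. Let $\Gamma^a$ be the odd operator on $V''\oplus V'$ which equals this isomorphism on $V''$ and its inverse on $V'$. From (\ref{M}) and (\ref{pp}) we get
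\begin{equation}
\psi_i^aM_i^{ab}=\psi^b_i=M_i^{ab}\psi_i^a\,.
\end{equation}
So $M_i^{ab}$ preserves the subspace in which the $i$-th factor lies in $V'$. It acts there as $\Gamma_i^b\Gamma_i^a$, and it acts on the quotient as $\Gamma_i^a\Gamma_i^b$. Equation (\ref{Msym}) becomes the Clifford relation $\{\Gamma^a,\Gamma^b\}=2\delta^{ab}$.

Now take the second equation of (\ref{MM}) with $(a,b,c,d)=(1,2,3,4)$. By (\ref{pp}), $R^{ab}$ annihilates $V'\otimes V+V\otimes V'$ and takes values in $V'\otimes V'$, where we display the first two factors only. Products of two $R$'s therefore vanish, and the residue of the equation is
\begin{equation}\label{res}
[R^{12},M_2^{34}]-[M_1^{12},R^{34}]=0\,.
\end{equation}
For the same reason, only the constant actions of the $M$'s just found enter (\ref{res}). Put $x=\Gamma^1\Gamma^2$ and $y=\Gamma^3\Gamma^4$. These commute and square to $-1$. As maps from $V''\otimes V''$ to $V'\otimes V'$,
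\begin{equation}
R^{12}=\Gamma_1^1\Gamma_2^1(x_1-x_2)P\Omega\,,\qquad R^{34}=\Gamma^3_1\Gamma^3_2(y_1-y_2)P\Omega\,.
\end{equation}
The matrices $M_1^{12},M_2^{34}$ act as $x_1,y_2$ on the source and as $-x_1,-y_2$ on the target. After removing the factor $P\Omega$, (\ref{res}) becomes
\begin{equation}\label{fin}
\Gamma_1^1\Gamma_2^1(x_1-x_2)(y_1+y_2)+\Gamma_1^3\Gamma_2^3(y_1-y_2)(x_1+x_2)=0\qquad{\rm on}\ V''\otimes V''\,.
\end{equation}
Let $v\in V''$ be a common eigenvector of $x$ and $y$. The operator $\Gamma^1\Gamma^5$ preserves $V''$, anticommutes with $x$ and commutes with $y$. On the vector $v\otimes\Gamma^1\Gamma^5v$ we thus have $x_1+x_2=0$ and $(x_1-x_2)(y_1+y_2)=\pm4$. This contradicts (\ref{fin}) and proves Theorem 2. Without a fifth supercurrent, (\ref{fin}) is solved by taking $V''$ to be a chiral spinor, so that $y=\pm x$. This is the doublet used in section 2.

To prove Theorem 3, let $\nabla_i=\partial_i+{\cal A}_i(z)$ be the coefficient of $f(z_i)$ in $L(f)$. By (\ref{loc}) the $\nabla_i$ commute. The coefficient of $f(z_i)$ in (\ref{LW}) with $g=1$ gives $[\nabla_i,W(1)]=0$. Hence in the expansion
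\begin{equation}
W(1)=\sum_mc_m(z)\,\nabla_1^{m_1}\cdots\nabla_N^{m_N}
\end{equation}
all $c_m$ commute with all $\nabla_i$. The ordinary trace of any product of the $c_m$ is therefore constant.

Let $c(p)$ and $\tilde c(p)$ be the parts of $\sum_mc_mp^m$ of degrees $r-1$ and $r-2$. Write $c(p)=\sum_ib_ip_i^{r-1}+c^\circ(p)$, where $c^\circ$ contains the mixed monomials. With $p_i$ in place of $\partial_i$, the terms of orders $r-1$ and $r-2$ in $W(1)$ are
\begin{align}
w_1&=r\sum_i{\cal A}_ip_i^{r-1}+c(p)\,,\label{w1}\\
w_2&=\binom r2\sum_i({\cal A}_i^2+\partial_i{\cal A}_i)\,p_i^{r-2}+\sum_i\frac{\partial c}{\partial p_i}{\cal A}_i+\tilde c(p)\,.\label{w2}
\end{align}
By (\ref{Dp}), the term of order $r-1$ in $\sum_iD_i^r$ is $-\nu\sum_{i\ne j}z_{ij}^{-1}\sum_{k+l=r-1}p_i^kp_j^lK_{ij}$, which vanishes by antisymmetry. So $w_1$ comes from the lower-order terms of $W(1)$ alone and is regular. By (\ref{w1}), $c^\circ$ and ${\cal B}_i={\cal A}_i+b_i/r$ are regular. Insert ${\cal A}_i={\cal B}_i-b_i/r$ into (\ref{w2}) and take the trace. The terms $\tr(b_i{\cal B}_i)$ cancel, and every other term is regular or constant. Thus $\tr w_2$ is regular.

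On the other hand, the lower-order terms of $W(1)$ contribute at most simple poles to $w_2$. In $\sum_iD_i^r$ only the terms with trivial permutation lie in the diagonal blocks of (\ref{unf}). At order $r-2$ these are the terms in which the same $K_{ij}$ occurs twice, namely
\begin{equation}
-\nu^2\sum_{i\ne j}\frac1{z_{ij}^2}\sum_{k+l+m=r-2}p_i^{k+m}p_j^{\,l}
\end{equation}
times the unit matrix. So $\tr w_2$ has a double pole at $z_1=z_2$ when $\nu\ne0$. This contradiction proves Theorem 3.

\section{Conclusions}

The Virasoro algebra of the Calogero model extends to the large $\cN=4$ algebra for every particle number and coupling. The structure constants do not depend on the coupling, and the currents contain at most four-body terms. Among local currents with the standard leading terms, neither a fifth supersymmetry nor the higher-spin currents of $W_{1+\infty}$ can be added. In both cases the obstruction is a pole which appears when two particles meet.

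Theorem 2 does not cover supercurrents of higher order in the Dunkl derivatives, supercurrents with many-body leading terms, or infinite-dimensional internal spaces. We do not know whether $\cN>4$ is possible in those settings. It also remains to decompose the spectrum of the $su(2|2)$ spin Calogero model under the algebra (\ref{alg}).

\section*{Appendix A: Proof of the identities (\ref{I1}), (\ref{I2}) and (\ref{I5})}

For a function $F$ of $z_1,\dots,z_N$, the definition of $D_i$ gives
\begin{equation}\label{DF}
[D_i,F]=\partial_iF+\nu\sum_{k\ne i}z_{ik}^{-1}(F-K_{ik}FK_{ik})K_{ik}\,.
\end{equation}
For the divided difference $f_I$ on a set $I$ of distinct indices this becomes
\begin{equation}\label{Df}
\begin{aligned}
[D_i,f_I]&=\partial_if_I+\nu\sum_{k\notin I}f_{Ik}K_{ik}&&(i\in I)\,,\\
[D_k,f_I]&=-\nu f_{Ik}\sum_{i\in I}K_{ik}&&(k\notin I)\,.
\end{aligned}
\end{equation}
Since $U(f)$ is a symmetric function, (\ref{DF}) gives $[D_i,U(f)]=f_i'$. This proves (\ref{I1}).

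From here on $S,E,K$ stand for $S_{ij},E_{ij},K_{ij}$. The operator $E$ is twice the projector on the singlet, so
\begin{equation}\label{E1}
A_iE=\bar A_jE\,,\qquad EA_i=E\bar A_j\,.
\end{equation}
The matrix $F=A_iB_j-B_iA_j$ anticommutes with $S$, hence $2F=EF+FE$. By (\ref{E1}), $EF=E(\bar BA-\bar AB)_i$ and $FE=(A\bar B-B\bar A)_iE$. Thus
\begin{equation}\label{E2}
A_iB_j-B_iA_j=-E\,(X_{AB})_i-(Y_{AB})_i\,E\,.
\end{equation}
Using (\ref{Df}) we find
\begin{equation}
\{Q_A,\Psi_B(f)\}=\sum_if_i\big(\bar n_i(\bar AB)_i+n_i(B\bar A)_i\big)-\nu\sum_{i<j}f_{ij}\theta_i\theta_j(A_iB_j-B_iA_j)K\,.
\end{equation}
Here $\bar AB=(A,B)+X_{AB}$ and $B\bar A=(A,B)+Y_{AB}$. Together with (\ref{E2}) this gives (\ref{I2}).

The operator $\Xi$ commutes with the symmetric function $U(f)$. It also commutes with $\Psi_A(f)$, because terms with a common particle index contain $\theta_i^2=0$ and terms without one commute. For $J^0=J_h(f)|_{\nu=0}$ we use $EX_j=-EX_i$ and $Y_jE=-Y_iE$ to get
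\begin{align}
[\Xi,J^0]&=-\sum_{i<j}\frac{\theta_i\theta_j}{z_{ij}}\Big(E(f_jX_i+f_iX_j)-(f_iY_i+f_jY_j)E\Big)K\nonumber\\
&=\sum_{i<j}f_{ij}\theta_i\theta_j(EX_i+Y_iE)K\,.
\end{align}
This expression commutes with $\Xi$ for the same reason as $\Psi_A(f)$. Hence $e^{\nu\Xi}J^0e^{-\nu\Xi}=J^0+\nu[\Xi,J^0]=J_h(f)$, which completes the proof of (\ref{I5}).

\section*{Appendix B: Calculation of $[J,Q]$ and $\{G,Q\}$}

We need two more identities for a traceless matrix $Y$. With $B=YA$ they are
\begin{align}
Y_j+Y_iE&=SY_i\,,\label{E3}\\
Y_iE_{ij}A_k+Y_jE_{jk}A_i+Y_kE_{ki}A_j&=(B_i+B_j+B_k-\tr B)\,T_{ijk}\,.\label{E4}
\end{align}
The first is (\ref{E2}) for the pair of matrices $1$ and $Y$.

For the second, note that $T_{ijk}$ commutes with the total spin and vanishes on total spin $\frac32$. On total spin $\frac12$, the operator $B_i+B_j+B_k-\tr B$ acts as $B$, and $g_ig_jg_k$ acts as $g$ for $g\in SL(2)$. Also $E_{ij}g_ig_j=E_{ij}$. Under $A\to Ag$ both sides of (\ref{E4}) are therefore multiplied on the right by $g_ig_jg_k$. As $SL(2)$ spans all matrices, it suffices to take $A=1$. For $Y=\vec\sigma$ both sides equal
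\[
\tfrac i2(\vec\sigma_i\times\vec\sigma_j+\vec\sigma_j\times\vec\sigma_k+\vec\sigma_k\times\vec\sigma_i)\,.
\]
On the left this follows from $\vec\sigma_iE_{ij}=\frac12(\vec\sigma_i-\vec\sigma_j+i\vec\sigma_i\times\vec\sigma_j)$. On the right one replaces the product of the two commuting factors by half their anticommutator.

Split $Q_A=Q^++Q^-$ with $Q^+=\sum_i\theta_iA_iD_i$ and $Q^-=\sum_i\tb_i\bar A_i$. Let $J^0$ and $J^1$ be the two sums in (\ref{J}) for $h=(0,Y)$. By (\ref{Df}) and (\ref{E1}),
\begin{align}
[J^0,Q^-]&=\sum_if_i\,\tb_i\bar B_i\,,\nonumber\\
[J^0,Q^+]&=\sum_if_i\,\theta_iB_iD_i+\nu\sum_{i\ne j}f_{ij}\,\theta_in_jY_jA_iK\,,\nonumber\\
[J^1,Q^-]&=\nu\sum_{i\ne j}f_{ij}\,\theta_i(n_jY_iEA_i+\bar n_jB_iE)K\,,\nonumber\\
[J^1,Q^+]&=\nu^2\sum_{i<j}\sum_{k\ne i,j}f_{ijk}\,\theta_i\theta_j\theta_k\,Y_iE_{ij}A_k\,C_{ijk}\,.
\end{align}
The terms containing $n_j$ combine by (\ref{E3}), and the last line is summed by (\ref{E4}). The total is $G_B(f)$, which proves (\ref{I3}).

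For (\ref{I4}) put $A=1$, and let $G^{(0)},G^{(1)},G^{(2)}$ be the three sums in (\ref{G}). Using (\ref{Df}) again, we obtain
\begin{align}
\{G^{(0)},Q_1\}&=\sum_i(2f_iD_i+f_i'n_i)+\nu\sum_{i<j}f_{ij}\kappa_{ij}K-\nu\sum_{i\ne j}\theta_i\theta_jf_{ij}KD_j\,,\label{b1}\\
\{G^{(1)},Q^-\}&=\nu\sum_{i<j}f_{ij}\big(2E+\kappa_{ij}(S-E)\big)K\,,\label{b2}\\
\{G^{(1)},Q^+\}&=\nu\sum_{i\ne j}\theta_i\theta_j\big(Sf_{ij}KD_j-ED_jf_{ij}K\big)\nonumber\\
&\quad+\nu^2\sum_{i<j}\sum_{k\ne i,j}f_{ijk}\,\theta_i\theta_j(2n_k-1)(S_{ik}-S_{jk})C_{ijk}\,,\label{b3}\\
\{G^{(2)},Q^-\}&=\nu^2\sum_{i<j}\sum_{k\ne i,j}f_{ijk}\,\theta_i\theta_j\,T_{ijk}C_{ijk}\,,\label{b4}\\
\{G^{(2)},Q^+\}&=\nu^3\sum_{i<j<k}\ \sum_{l\ne i,j,k}f_{ijkl}\,\theta_i\theta_j\theta_k\theta_l\,T_{ijk}C_{ijkl}\,.\label{b5}
\end{align}
The second sum of (\ref{b1}) and the sum (\ref{b2}) add up to $2\nu\sum_{i<j}f_{ij}(K_{ij}-K_{ij}^{\rm tot})$. The last sum of (\ref{b1}) and the first sum of (\ref{b3}) add up to
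\begin{equation}
-\nu\sum_{i\ne j}\theta_i\theta_jE\big(f_{ij}(D_i+D_j)+[D_j,f_{ij}]\big)K=\nu\sum_{i<j}\theta_i\theta_jE\,[D_i-D_j,f_{ij}]\,K\,,
\end{equation}
where the term with $D_i+D_j$ drops out by antisymmetry. By (\ref{Df}) this equals the two terms of (\ref{Lam}) that contain $E_{ij}$. The second sum of (\ref{b3}), together with (\ref{b4}) and (\ref{b5}), gives the rest of (\ref{Lam}). The total is $2L(f)$, which proves (\ref{I4}).

\end{document}
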